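\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\ls{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf Spectral Inequalities and Null Controllability
on the Sierpi\'nski Carpet
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 28A80; Secondary 35B60, 93B05, 31C25, 30L10.
\endgraf {\it Key words and phrases}. Sierpi\'nski carpet, spectral
inequality, null controllability, conformal dimension, loop-erased walk.}}
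\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the standard Sierpi\'nski carpet, $Q$ its Ahlfors regular conformal
dimension and $\mu$ a self-similar measure on $K$. Let $L$ be the operator in
$L^2(\mu)$ given by the Dirichlet form of Brownian motion on $K$, or by any
comparable strongly local form, and let $d_s$ be its spectral dimension. We
prove an inequality of Lebeau--Robbiano type: a sum of eigenfunctions with
eigenvalues at most $\Lambda$ is controlled by its restriction to any nonempty
open set, at the cost $\exp(C\Lambda^\theta\log^5\Lambda)$, where
$\theta=d_s/(2Q-2)$. Hence $\partial_t+L^\alpha$ is null controllable, from any
such set and in any time, when $\alpha>\theta$. This covers the heat equation
for a nonempty open set of self-similar measures, and all $\alpha\ge8/5$ for
every self-similar measure. For the Hausdorff measure $\theta\approx1.13$, and
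the null controllability for $\alpha=1$ is left open.
\end{abstract}

\section{Introduction}\label{s1}

Quantitative forms of the uncertainty principle are basic tools in spectral
geometry and in control theory. One of the best known is the spectral inequality
of Lebeau and Robbiano \cite{LR}, Lebeau and Zuazua \cite{LZ}, and Jerison and
Lebeau \cite{JL}. If $M$ is a compact connected Riemannian manifold, $\omega$ is
a nonempty open subset, and $f$ is a sum of Laplace eigenfunctions with
eigenvalues at most $\Lambda$, then
\begin{equation}\label{LR}
\|f\|_{L^2(M)}\le Ce^{C\sqrt\Lambda}\,\|f\|_{L^2(\omega)}.
\end{equation}
It implies that every solution of the heat equation can be driven to zero, in
any time, by a source acting in $\omega$. Inequality \eqref{LR} has been
extended to Lipschitz coefficients and measurable sets \cite{BM} and, in
dimension one, to bounded measurable coefficients \cite{AE,Zh}.

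This article concerns the corresponding problem on the Sierpi\'nski carpet. We
first describe the setting. Divide $[0,1]^2$ into nine equal squares, and let
$F_1,\dots,F_8$ be the homotheties of ratio $1/3$ that map $[0,1]^2$ onto the
eight outer ones. The \emph{carpet} $K$ is the nonempty compact set with
$K=\bigcup_iF_i(K)$. Its dimension is $d:=\log8/\log3$, and $m$ denotes its
normalized Hausdorff measure. Brownian motion on $K$ was constructed in
\cite{BB1,KZ}, and its uniqueness was proved in \cite{BBKT}. Its Dirichlet form
$(\cE_0,\cF)$ is regular and strongly local, $\cF\subset C(K)$, and
\begin{equation}\label{ss}
\cE_0(f)=\rho\sum_{i=1}^8\cE_0(f\circ F_i),\qquad f\in\cF,
\end{equation}
where $7/6\le\rho\le3/2$; see \cite{BB2,BB3,BBKT}. We work under the following
two assumptions.
\begin{enumerate}
\item[\bf(E)] {\bf Ellipticity:} $(\cE,\cF)$ is a strongly local Dirichlet form
and, for some $\kappa\ge1$, $\kappa^{-1}\cE_0\le\cE\le\kappa\cE_0$.
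\item[\bf(M)] {\bf Self-similar measure:} $\mu$ is the probability measure with
$\mu=\sum_i\mu_i\,\mu\circ F_i^{-1}$, where the weights $\mu_1,\dots,\mu_8$ are
positive and have sum one.
\end{enumerate}
Let $L\ge0$ be the self-adjoint operator in $L^2(\mu)$ associated with $\cE$.
Its spectrum is discrete \cite{Ki1}. Denote by $\Sigma_\Lambda$ the span of the
eigenfunctions with eigenvalues at most $\Lambda$. Define $\gamma\in(0,1)$ by
\begin{equation}\label{gamma}
\sum_{i=1}^8(\mu_i/\rho)^\gamma=1,
\end{equation}
and call $d_s:=2\gamma$ the \emph{spectral dimension}. The choice $\cE=\cE_0$,
$\mu=m$ gives the standard Laplacian. Other measures give time changes of
Brownian motion, and other forms play the role of operators with bounded
measurable coefficients.

Heat kernel bounds alone imply no inequality like \eqref{LR}. Indeed, the
Sierpi\'nski gasket and many other finitely ramified fractals carry
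eigenfunctions that vanish on open sets \cite{FS,BK}. On the carpet we know of
no earlier inequality of this type, with any power of $\Lambda$, and of no
earlier result on null controllability.

We show that such an inequality does hold. Let $Q$ be the \emph{Ahlfors regular
conformal dimension} of $K$, that is, the infimum of the dimensions of the
Ahlfors regular metrics on $K$ that are quasisymmetric to the Euclidean one. It
is known that $1+\log2/\log3\le Q\le d<2$; see \cite{Kw}. Put
\begin{equation}\label{theta}
\theta:=\frac{\gamma}{Q-1}<\frac85,\qquad Q':=\frac Q{Q-1}<\frac{13}5.
\end{equation}
Our main result, Theorem \ref{main}, states that
\[
\|f\|_{L^\infty(K)}\le\exp\big(C\Lambda^\theta\log^5(\Lambda/r)\big)\,
\|f\|_{L^2(B,\,\mu)},\qquad f\in\Sigma_\Lambda,
\]
for all $\Lambda\ge3$ and all balls $B$ of $K$ of radius $r\le1$. It follows
that $\partial_t+L^\alpha$ is null controllable when $\alpha>\theta$ (Theorem
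\ref{control}). In particular, the heat equation is null controllable when
$d_s<2(Q-1)$. This condition holds for a nonempty open set of weights, but not
for $\mu=m$; see Section \ref{s62}.

The usual proofs of \eqref{LR} add a variable and apply Carleman estimates. The
carpet has no calculus in which to carry out such estimates, and an added
variable would destroy its planarity. Our proof uses planarity instead. We first
bound the growth of a function that is harmonic outside $N$ points, by adding an
oscillating harmonic function and counting nodal domains. The oscillating
function comes from Fomin's identity \cite{Fo} and from a family of disjoint
corridors, whose total cost is governed by $Q$. We then pass to real solutions
of Schr\"odinger equations. Finally, we show that a Gaussian combination of
functions with spectrum in a short interval nearly solves such an equation.

Several ingredients have well-known ancestors. For the relation between growth
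and sign changes in the Euclidean plane, see \cite{NPS}, and for topological
unique continuation on planar graphs, see \cite{BCG}. Comparison with an
alternating function is classical in the theory of totally positive kernels
\cite{Pi}. The removal of a real potential by puncturing the domain and dividing
by a positive solution is due to Logunov, Malinnikova, Nadirashvili and Nazarov
\cite{LMNN}. Our separation of eigenvalues by interpolation is in the spirit of
the moment method of Fattorini and Russell \cite{FR}.

The plan of the article is the following. Section \ref{s2} collects geometric
facts, two estimates for the diffusion, and the results of Murugan and Shimizu
\cite{MS} that we need. The corridors are built in Section \ref{s3}. They are
applied in Section \ref{s4} to harmonic functions with finitely many poles; the
proof of a determinant inequality used there is postponed to Section \ref{s7}.
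Section \ref{s5} contains the spectral inequality, and Section \ref{s6} its
application to control.

Some notation is used throughout. Functions are real valued unless a complex
parameter is present. The set $B(x,r)$ is the open Euclidean ball in $K$, and
$\|\cdot\|_p$ is the norm of $L^p(\mu)$. We write $\cE(f):=\cE(f,f)$, and
$\Gamma$ is the energy measure of $\cE$, normalized by
$\Gamma(f,v)(K)=\cE(f,v)$. Positive constants $C$ and $c$ may change from line
to line and, unless otherwise stated, depend only on $\kappa$ and $\mu$. The
symbol $a\ls b$ stands for $a\le Cb$, and $a\sim b$ for $a\ls b\ls a$.

\section{Auxiliary estimates}\label{s2}

Here we fix the terminology and record the estimates on which the later
sections rest.

\subsection{Cells and holes}\label{s21}

A \emph{cell} is a set $S=F_{i_1}\circ\dots\circ F_{i_k}(K)$. Its \emph{square}
is its convex hull, and its side length is $\ell(S):=3^{-k}$. We have
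$m(S)=\ell(S)^d$ and $\mu(S)=\mu_{i_1}\cdots\mu_{i_k}$. Define $d_\mu$ by
$3^{-d_\mu}=\min_i\mu_i$. Then, for $x\in K$ and $r\in(0,2]$,
\begin{equation}\label{vol}
m(B(x,r))\sim r^d,\qquad\mu(S)\ge\ell(S)^{d_\mu},\qquad
\mu(B(x,r))\ge cr^{d_\mu}.
\end{equation}
The \emph{hole} of $S$ is the open central square of side $\ell(S)/3$. Its lower
side is denoted by $J(S)$. Thus $B(x,\ell(S)/3)\subset S$ for $x\in J(S)$.

A \emph{partition} is a finite cover of $K$ by cells, none of which contains
another. Two of its cells are \emph{adjacent} if their intersection is a
nondegenerate segment. A \emph{chain} is a sequence of distinct cells in which
consecutive ones are adjacent. We use two elementary facts.
\begin{enumerate}
\item[(G1)] Any $x,y\in K$ are joined in $K$ by a curve of length at most
$2|x-y|$. (Follow the segment, and pass each hole on the shorter side.)
\item[(G2)] Distinct holes have disjoint closures. Hence two cells of a
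partition that share only a corner are both adjacent to a third cell containing
that corner.
\end{enumerate}

\subsection{Estimates for the diffusion}\label{s22}

Let $\zeta:=\log\rho/\log3>0$. The resistance estimates for the carpet (see
\cite{BB2,BB3,KZ}) and {\bf(E)} give the following two statements. First,
\begin{equation}\label{hol}
|f(x)-f(y)|^2\le C|x-y|^\zeta\,\cE(f),\qquad f\in\cF,\ x,y\in K.
\end{equation}
Second, for $x\in K$ and $r\in(0,2]$, there is $\chi\in\cF$ with
\begin{equation}\label{cut}
0\le\chi\le1,\quad\chi(x)=1,\quad\chi=0\text{ outside }B(x,r),\quad
\cE(\chi)\le Cr^{-\zeta}.
\end{equation}
By \eqref{ss} and \eqref{hol}, there is a constant $C_0$ such that, for every
partition $\cS$,
\begin{equation}\label{osc}
\sum_{S\in\cS}\ell(S)^{-\zeta}(\osc_Sf)^2\le C_0\,\cE(f),\qquad f\in\cF.
\end{equation}

Let $X$ be the diffusion generated by $-L$. For a nonempty closed set $A$, put
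$\tau_A:=\inf\{t\ge0:X_t\in A\}$ and $\cF_A:=\{v\in\cF:v|_A=0\}$. A function
$h\in\cF$ is \emph{harmonic outside $A$} if $\cE(h,v)=0$ for all $v\in\cF_A$.

Points have positive capacity, so the standard facts of potential theory hold at
every point; see \cite[Chapter 4]{FOT} and \cite{Ki1}. In particular, $\tau_A$
is almost surely finite. For $f\in\cF$ and $s\ge0$, the function
$h(x):=\EE_x[e^{-s\tau_A}f(X_{\tau_A})]$ is the unique element of $\cF$ with
\begin{equation}\label{dir}
h=f\text{ on }A,\qquad\cE(h,v)+s\int hv\,d\mu=0\quad\text{for all }v\in\cF_A.
\end{equation}

\begin{lem}\label{hit}
Let $A$ be a nonempty closed set, $y\in K\setminus A$ and $x\in K$. Then
\[
\PP_x(\tau_A<\tau_{\{y\}})\le C\left[\frac{|x-y|}{\dist(y,A)}\right]^{\zeta/2}.
\]
\end{lem}

\begin{proof}
Denote the left-hand side by $h(x)$. By \eqref{dir}, $h$ has the least energy
among the functions equal to $1$ on $A$ and to $0$ at $y$. Thus
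$\cE(h)\ls\dist(y,A)^{-\zeta}$ by \eqref{cut}, and \eqref{hol} gives the claim.
\end{proof}

\begin{lem}\label{loc}
Let $\nu:=1/(\zeta+d_\mu)$. For $x\in K$, $R\in(0,1/2]$, $s>0$ and $f\in C(K)$,
\[
|s(L+s)^{-1}f(x)|\le\sup_{B(x,R)}|f|+2\exp(-cRs^\nu)\|f\|_\infty.
\]
\end{lem}

\begin{proof}
Let $y\in K$, $r\in(0,1/2]$ and
$h(z):=\EE_z\exp(-s\tau_{K\setminus B(y,r)})$. Take $\chi$ as in \eqref{cut} for
$B(y,r)$. The Leibniz rule and \eqref{dir} with $v=\chi^2h$ give
\[
\cE(\chi h)+s\int(\chi h)^2\,d\mu=\int h^2\,d\Gamma(\chi,\chi)\ls r^{-\zeta}.
\]
If $h(y)>1/2$, then $\chi h\ge1/4$ on $B(y,cr)$ by \eqref{hol}, and hence
$sr^{d_\mu}\ls r^{-\zeta}$. So $h(y)\le1/2$ for all $y$ if $r:=Cs^{-\nu}\le1/2$
and $C$ is large.

Let $\tau$ be the exit time from $B(x,R)$. Up to time $\tau$, the process makes
at least $\lfloor R/r\rfloor$ successive displacements of size $r$. By the strong
Markov property, $\EE_xe^{-s\tau}\le2^{1-R/r}$; this is trivial if $r>R$. It
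remains to split the integral in
$s(L+s)^{-1}f(x)=\EE_x\int_0^\infty se^{-st}f(X_t)\,dt$ at $t=\tau$.
\end{proof}

\subsection{The critical Sobolev space}\label{s23}

For every $p\in(1,\infty)$, Murugan and Shimizu \cite{MS} constructed a
self-similar $p$-energy on $K$, with a scaling factor $\rho(p)$. The conformal
dimension satisfies $\rho(Q)=1$; see \cite{CP,Ki2,MS}. For $p=Q$, their results
\cite[Theorems 1.1, 1.2 and 1.5]{MS} contain the following statement.

\begin{lem}\label{MS}
There are a linear space $\mathcal W\subset C(K)$ containing the constants,
finite Borel measures $\Gamma_Q\langle f\rangle$ for $f\in\mathcal W$, and a
constant $A_0\ge1$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For each Borel set $E$, the map
$f\mapsto\Gamma_Q\langle f\rangle(E)^{1/Q}$ is a seminorm, which vanishes when
$f$ is constant on $E$.
\item[\rm(ii)] If $f\in\mathcal W$ and $\Phi$ is $1$-Lipschitz, then
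$\Phi\circ f\in\mathcal W$ and
$\Gamma_Q\langle\Phi\circ f\rangle\le\Gamma_Q\langle f\rangle$.
\item[\rm(iii)] If $f\in\mathcal W$, $B=B(x,r)$ with $r\le2$, and $f_B$ is the
$m$-average of $f$ on $B$, then
\[
\frac1{m(B)}\int_B|f-f_B|^Q\,dm\le C\,\Gamma_Q\langle f\rangle(B(x,A_0r)).
\]
\item[\rm(iv)] For each ball $B(x,r)$, there is $\chi\in\mathcal W$ with
$0\le\chi\le1$, $\chi=1$ on $B(x,r)$, $\chi=0$ outside $B(x,2r)$, and
$\Gamma_Q\langle\chi\rangle(K)\le C$.
\end{enumerate}
\end{lem}

\section{Disjoint corridors}\label{s3}

In this section $S_0$ and $S_1$ are distinct cells of side length at least $r$,
and $\beta:=\log(3/r)\ge1$. Our goal is the following proposition.

\begin{prop}\label{corr}
For every $n\ge2$, there are pairwise disjoint open subsets $U_1,\dots,U_n$ of
$K$ and points $p_i\in U_i\cap J(S_0)$, $q_i\in U_i\cap J(S_1)$ such that
\[
\prod_{i=1}^n\PP_{p_i}\big(\tau_{\{q_i\}}<\tau_{K\setminus U_i}\big)
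\ge\exp\big(-C(n\beta)^{Q'}\big).
\]
\end{prop}

The sets $U_i$ will be built from chains of cells of varying size. The sizes are
prescribed by a Lipschitz function, which we call a gauge.

\subsection{Gauges}\label{s31}

Let $J_i$ be the middle third of $J(S_i)$, and put
\[
g_0(x):=\frac1{100}\min_{i=0,1}\big[\ell(S_i)+\dist(x,S_i)\big]<1.
\]
A \emph{gauge} is a positive $1$-Lipschitz function $g\le g_0$ on $K$. Define
\[
M(g):=\int_Kg^{-d}\,dm,\qquad\Len(g):=\inf_\sigma\int_\sigma\frac{ds}g,
\]
where $\sigma$ runs over the rectifiable curves in $K$ from $J_0$ to $J_1$. Then
$M(g)\ge1$, and $M(g_0)\ls\beta$ by \eqref{vol}. Also $\Len(g)\ge1$. Indeed, if
$\ell(S_1)\le\ell(S_0)$, say, then $J_0$ does not meet the interior of the square
of $S_1$. So $\sigma$ has a piece of length $\ell(S_1)/3$ in $S_1$, where
$g\le\ell(S_1)/100$.

Let $\cS(g)$ be the partition formed by the maximal cells $S$ with
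$100\,\ell(S)\le\min_Sg$. Fix a point $x_S$ in each of them. By maximality and
the Lipschitz condition,
\begin{equation}\label{size}
100\,\ell(S)\le g\le305\,\ell(S)\quad\text{on }S\in\cS(g).
\end{equation}
Hence $\#\cS(g)\ls M(g)$, and the side lengths of two intersecting cells of
$\cS(g)$ differ by a factor of at most $3$.

\begin{lem}\label{len}
Every gauge $g$ satisfies $\Len(g)\le C\beta M(g)^{1/Q}$.
\end{lem}

\begin{proof}
Let $f(x)$ be the infimum of $\int_\sigma ds/g$ over the curves in $K$ from $J_0$
to $x$. By (G1),
\begin{equation}\label{slow}
|f(x)-f(y)|\le1\quad\text{whenever }|x-y|\le g(x)/4.
\end{equation}
For $S\in\cS(g)$, let $\chi_S$ be the function of Lemma \ref{MS}(iv) for the ball
$B(x_S,2\ell(S))\supset S$. Define
\[
\widetilde f:=\sum_{k\ge1}\min\Big\{1,\sum_{S:\,f(x_S)\ge k}\chi_S\Big\}
\in\mathcal W.
\]
Fix $S'\in\cS(g)$. If $\chi_S$ does not vanish identically on $S'$, then
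$\ell(S)\sim\ell(S')$ and $|f(x_S)-f(x_{S'})|\le2$, by \eqref{size} and
\eqref{slow}. The number of such $S$ is bounded. On $S'$, the $k$-th term of
$\widetilde f$ equals $1$ if $k\le f(x_{S'})$, and equals $0$ if
$k>f(x_{S'})+2$. By Lemma \ref{MS}(i), (ii) and (iv), we get
$\Gamma_Q\langle\widetilde f\rangle(S')\le C$. Consequently,
\[
|\widetilde f-f|\le C\text{ on }K,\qquad
\Gamma_Q\langle\widetilde f\rangle(K)\ls M(g).
\]
Lemma \ref{MS}(iii) and a telescoping sum give, for every $x\in K$,
\[
|\widetilde f(x)-\widetilde f_K|\ls\sum_{k\ge0}
\Gamma_Q\langle\widetilde f\rangle\big(B(x,2^{1-k}A_0)\big)^{1/Q}.
\]
Average this over $x\in J_i$ with respect to length. By Jensen's inequality and
Fubini's theorem, the average of the $k$-th term is at most
$C[\min\{1,2^{-k}/r\}M(g)]^{1/Q}$. Summing over $k$, we find points
$x_i\in J_i$ with $|\widetilde f(x_i)-\widetilde f_K|\ls\beta M(g)^{1/Q}$. Since
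$f(x_0)=0$ and $f(x_1)\ge\Len(g)$, the lemma follows.
\end{proof}

\subsection{Construction of the corridors}\label{s32}

Call a chain \emph{crossing} if its first cell meets $J_0$ and its last cell
meets $J_1$.

\begin{lem}\label{chains}
For every $n\ge2$, there is a gauge $g$ with $M(g)\le C(n\beta)^{Q'}$ such that
$\cS(g)$ contains $n$ crossing chains, no two of which have a common cell.
\end{lem}

\begin{proof}
Suppose that $\cS(g)$ does not contain $n$ such chains. By Menger's theorem, there
is a family $\cC$ of fewer than $n$ cells that meets every crossing chain. By
(G2), the cells meeting a given curve from $J_0$ to $J_1$ contain a crossing
chain. So every such curve meets a cell of $\cC$. Define a new gauge by
\[
g':=\min\Big\{g,\ \min_{S\in\cC}g_S\Big\},\qquad
g_S(x):=\tfrac14g(x_S)+|x-x_S|.
\]

On $B_S:=B(x_S,g(x_S)/8)$ we have $g'\le\frac38g(x_S)$ and
$g\ge\frac78g(x_S)$, so $1/g'-1/g\ge1/g(x_S)$. By \eqref{size},
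$S\subset B(x_S,g(x_S)/16)$. A curve from $J_0$ to $J_1$ that meets $S$ therefore
has length at least $g(x_S)/16$ inside $B_S$. This is clear if it leaves $B_S$,
and otherwise it follows from $\Len(g)\ge1$. Thus
\[
\Len(g')\ge\Len(g)+\tfrac1{16}.
\]
On the other hand, $g\le g_S+g(x_S)$, and hence
$g_S^{-d}-g^{-d}\le d\,g(x_S)\,g_S^{-d-1}$. By \eqref{vol}, the right-hand side
has $m$-integral at most $C$. Thus
\[
M(g')\le M(g)+Cn.
\]

Start from $g_0$ and repeat this step as long as possible. After $j$ steps,
$M(g)\ls\beta+jn$, and Lemma \ref{len} gives $j\ls\beta(\beta+jn)^{1/Q}$. So
either $jn\le\beta$ or $jn\ls(n\beta)^{Q'}$. The procedure therefore stops, and
the last gauge has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corr}]
Take the chains of Lemma \ref{chains}. Let $U_i$ be the complement in $K$ of the
union of the cells of $\cS(g)$ outside the $i$-th chain. These sets are open and
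pairwise disjoint. For a cell $S$, let $c_S$ be the lower left corner of its hole.

Let $S$ and $S'$ be neighbours in the $i$-th chain, with $\ell(S')\le\ell(S)$.
Let $S''\subset S$ be the cell of side $\ell(S')$ that shares a side with $S'$.
It is either $S$ or one of the eight maximal proper subcells of $S$. The segment
from $c_{S'}$ to $c_{S''}$ lies in $K$. Also, $c_{S''}$ is joined to $c_S$ by a
polygonal curve in $S$ that avoids the boundary of its square; up to similarity,
eight fixed curves suffice. So $c_{S'}$ and $c_S$ are joined in $K$ by a curve of
length at most $C\ell(S)$ that stays at distance at least $c\ell(S)$ from
$K\setminus U_i$.

The first cell $S$ of the chain meets $J_0$ and has
$\ell(S)\le10^{-4}\ell(S_0)$. Its upper side therefore lies in $J(S_0)$. Let $p_i$
be the point of this side directly above $c_S$. The segment from $p_i$ to $c_S$
lies in $K$, at distance at least $\ell(S)/3$ from all other cells of $\cS(g)$.
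Define $q_i$ in the same way from the last cell.

Divide each of these curves into a bounded number of equal arcs. By Lemma
\ref{hit}, the arcs can be made so short that $X$, started at one end of an arc,
reaches the other end before leaving $U_i$ with probability at least $1/2$. If
the $i$-th chain has $l_i$ cells, the strong Markov property gives
\[
\PP_{p_i}\big(\tau_{\{q_i\}}<\tau_{K\setminus U_i}\big)\ge e^{-Cl_i}.
\]
Since $\sum_il_i\le\#\cS(g)\ls(n\beta)^{Q'}$, the proposition is proved.
\end{proof}

\section{Harmonic functions with finitely many poles}\label{s4}

We now show that the growth of a harmonic function is limited by the number of
its poles, wherever they lie.

\begin{thm}\label{poles}
Let $S_0$ and $S_1$ be distinct cells of side length at least $r$. Let
$u\in\cF$ be harmonic outside a set $P$ of $N\ge1$ points. Then
\[
\min_{S_1}u\le\exp\Big(CN^{1/(Q-1)}\log^{Q'}(3/r)\Big)\max_{J(S_0)}|u|.
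\]
\end{thm}

The proof needs two lemmas. The first is a consequence of Fomin's identity and is
proved in Section \ref{s7}.

\begin{lem}\label{det}
Let $n\ge3$ be odd, and let $U_i$, $p_i$, $q_i$ be as in Proposition \ref{corr}.
Put $Y:=\{q_1,\dots,q_n\}$ and $h_j(x):=\PP_x(X_{\tau_Y}=q_j)$. Then
\[
\det\big(h_j(p_i)\big)_{i,j=1}^n\ge
\prod_{i=1}^n\PP_{p_i}\big(\tau_{\{q_i\}}<\tau_{K\setminus U_i}\big).
\]
\end{lem}

\begin{lem}\label{alt}
Let $S_0$, $S_1$, $r$ and $N$ be as in Theorem \ref{poles}. There are a finite set
$Y\subset S_1$ and a function $v$, harmonic outside $Y$, such that
\[
\|v\|_\infty\le\exp\Big(CN^{1/(Q-1)}\log^{Q'}(3/r)\Big)
\]
and $v$ takes the values $1$ and $-1$ alternately at $2N+2$ points of $J(S_0)$,
ordered from left to right.
\end{lem}

\begin{proof}
Use the notation of Lemma \ref{det} with $n:=4N+3$. Let $D_k$ be the largest
absolute value of a $k\times k$ minor of $(h_j(p_i))$. This matrix is stochastic,
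so $D_k\le1$. By Proposition \ref{corr} and Lemma \ref{det},
$D_n\ge\exp(-C(n\beta)^{Q'})$, where $\beta=\log(3/r)$. In particular, every
$D_k$ is positive. Since
\[
\prod_{k=2N+2}^n\frac{D_{k-1}}{D_k}\le\frac1{D_n},
\]
there is $k\ge2N+2$ with $D_{k-1}/D_k\le\exp(CN^{Q'-1}\beta^{Q'})$.

Choose a $k\times k$ submatrix whose determinant has absolute value $D_k$. By
Cramer's rule, the entries of its inverse are at most $D_{k-1}/D_k$ in absolute
value. Hence some function $v=\sum_ja_jh_j$ with $|a_j|\le nD_{k-1}/D_k$ takes the
values $\pm1$ alternately at the $k$ points $p_i$ that index its rows. Finally,
$\|v\|_\infty\le\max_j|a_j|$ and $Q'-1=1/(Q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Let $v$ and $Y$ be given by Lemma \ref{alt}. We show that
$\min_{S_1}u\le\|v\|_\infty\max_{J(S_0)}|u|$. If not, choose $t$ with
\[
\max_{J(S_0)}|u|<t<\|v\|_\infty^{-1}\min_{S_1}u.
\]
Then $w:=u+tv$ is harmonic outside $P\cup Y$ and positive on $S_1$. Its sign
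alternates at points $x_1,\dots,x_{2N+2}$ of $J(S_0)$, ordered from left to right.

Every component $O$ of $\{w\ne0\}$ meets $P\cup Y$. Otherwise \eqref{dir} and the
strong Markov property would give $w(x)=\EE_xw(X_{\tau_{K\setminus O}})=0$ for
$x\in O$. Since $Y$ lies in the connected set $S_1$, there are at most $N+1$
components. They are path connected by (G1).

Group the indices $1,\dots,2N+2$ into $b\le N+1$ blocks, according to the
component that contains $x_i$. Consecutive indices lie in different blocks. Two
different blocks cannot interlace, because disjoint curves outside the hole of
$S_0$ cannot have interlaced endpoints on its boundary. Suppose that $i$ is not the
last index of its block, and let $i'$ be the next one. Then the block of $i+1$ lies
strictly between $i$ and $i'$, so $i+1$ is its first index. The index $1$ does not
arise in this way. Hence $2N+2-b\le b-1$, which contradicts $b\le N+1$. This proves
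Theorem \ref{poles}.
\end{proof}

\section{The spectral inequality}\label{s5}

This section is devoted to the main result. Recall $\theta$ from \eqref{theta}.

\begin{thm}\label{main}
Assume {\bf(E)} and {\bf(M)}. There is a constant $C$, depending only on $\kappa$
and $\mu$, such that, for all $\Lambda\ge3$, $x\in K$, $r\in(0,1]$ and
$f\in\Sigma_\Lambda$,
\[
\|f\|_\infty\le\exp\big(C\Lambda^\theta\log^5(\Lambda/r)\big)\,
\|f\|_{L^2(B(x,r),\,\mu)}.
\]
\end{thm}

The ball $B(x,r)$ contains a cell of side length at least $r/6$. So it suffices to
prove the inequality with $B(x,r)$ replaced by a cell $S_0$ of side length $r$. Fix
$S_0$ and $\Lambda$, and put
\[
J:=J(S_0),\qquad T:=C_1\Lambda^\theta\log^5(\Lambda/r),
\]
where $C_1\ge1$ is the constant of Proposition \ref{real} below.

\subsection{Real potentials}\label{s51}

For a finite nonempty set $P\subset K$ and $g\in L^1(\mu)$, define
$G_Pg\in\cF_P$ by
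\[
\cE(G_Pg,v)=\int gv\,d\mu,\qquad v\in\cF_P.
\]
By \eqref{hol}, this function exists and $\|G_Pg\|_\infty\le C\|g\|_1$, with $C$
independent of $P$. Testing with the negative part shows that $G_Pg\ge0$ when
$g\ge0$.

\begin{lem}\label{net}
There is a finite nonempty set $P\subset K$ such that
\[
\dim\Sigma_\Lambda\le\#P\le C(\Lambda\log\Lambda)^\gamma,\qquad
\Lambda\|G_P1\|_\infty\le\tfrac16.
\]
\end{lem}

\begin{proof}
Let $\varepsilon:=c/\log\Lambda$ with $c$ small. Let $\cS$ be the partition into the
maximal cells with $\ell(S)^\zeta\mu(S)\le\varepsilon/\Lambda$. Each of them has
$\ell(S)^\zeta\mu(S)\sim\varepsilon/\Lambda$, and
$\sum_{S\in\cS}[\ell(S)^\zeta\mu(S)]^\gamma=1$ by \eqref{gamma}. Hence
$\#\cS\ls(\Lambda/\varepsilon)^\gamma$. Form $P$ by choosing a point in each cell.
If $f\in\Sigma_\Lambda$ vanishes on $P$, then \eqref{osc} gives
\[
\|f\|_2^2\le\sum_{S\in\cS}\mu(S)(\osc_Sf)^2
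\le\frac{C_0\varepsilon}\Lambda\,\cE(f)\le C_0\varepsilon\|f\|_2^2.
\]
So $f=0$, and $\dim\Sigma_\Lambda\le\#P$.

Put $h:=\Lambda G_P1$ and $\delta:=2C_0\varepsilon$. For $k\ge0$, let
\[
h_k:=\min\{(h-k\delta)_+,\delta\}\in\cF_P,\qquad
a_k:=\sum_{S\in\cS:\ \max_Sh>k\delta}\ell(S)^{-\zeta}.
\]
On each cell counted in $a_{k+1}$, the function $h_k$ takes both values $0$ and
$\delta$. By \eqref{osc} and strong locality,
\[
\delta^2a_{k+1}\le C_0\cE(h_k)=C_0\cE(h,h_k)
\le C_0\delta\Lambda\,\mu(\{h>k\delta\})
\le C_0\delta\min\{\Lambda,\varepsilon a_k\}.
\]
Thus $a_k\le2^{-k}\Lambda/\varepsilon$ for $k\ge1$. Since $a_k$ is either zero or at
least one, $\max h\le2C_0\varepsilon[1+\log_2(\Lambda/\varepsilon)]$. This is at
most $1/6$ if $c$ is small.
\end{proof}

\begin{prop}\label{real}
There are constants $c_0\in(0,1)$ and $C_1\ge1$ with the following property. Let
$u\in\Sigma_\Lambda$ satisfy
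\[
Lu=(\lambda+W)u+g,
\]
where $\lambda\in[0,\Lambda]$, $W,g\in L^1(\mu)$ and $\|W\|_1\le c_0$. Then
\[
\|u\|_\infty\le e^T\Big(\max_J|u|+\|g\|_1\Big).
\]
\end{prop}

\begin{proof}
We may assume that $\max u=\|u\|_\infty=1$. Take $P$ from Lemma \ref{net}, and put
$V:=\lambda+W$. If $c_0$ is small, the map $\phi\mapsto G_P(V\phi)$ has norm at most
$1/3$ on $C(K)$. Neumann series then give solutions $\varphi,w\in\cF$ of
\[
\varphi=1+G_P(V\varphi),\qquad w=G_P(Vw+g),
\]
with $1/2\le\varphi\le3/2$ and $\|w\|_\infty\ls\|g\|_1$. If $\|w\|_\infty\ge1/4$,
there is nothing to prove, so assume the contrary.

Both $\phi=\varphi$ and $\phi=u-w$ satisfy $\cE(\phi,v)=\int V\phi v\,d\mu$ for all
$v\in\cF_P$. Let $\widetilde u:=(u-w)/\varphi\in\cF$. By the Leibniz rule, for
$v\in\cF_P$,
\[
\int\varphi^2\,d\Gamma(\widetilde u,v)
=\cE(\varphi\widetilde u,\varphi v)-\cE(\varphi,\varphi\widetilde uv)=0.
\]
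Thus $\widetilde u$ is harmonic outside $P$ for the form $\int\varphi^2\,d\Gamma$.
This form satisfies {\bf(E)} with the constant $4\kappa$.

Since $\cE(u)\le\Lambda$, \eqref{hol} gives a cell $S_1$ on which $u\ge1/2$, with
$\ell(S_1)<r$ and $\ell(S_1)\sim\min\{r,\Lambda^{-1/\zeta}\}$. Then
$\widetilde u\ge1/6$ on $S_1$, and $|\widetilde u|\le2(|u|+|w|)$ on $K$. Theorem
\ref{poles}, applied to the new form, yields
\[
1\ls\exp\Big(C(\Lambda\log\Lambda)^\theta\log^{Q'}(\Lambda/r)\Big)
\Big(\max_J|u|+\|g\|_1\Big).
\]
As $\theta+Q'<5$, this proves the proposition for $C_1$ large.
\end{proof}

\subsection{Short spectral intervals}\label{s52}

For a sum $f$ of eigenfunctions, the quotient $Lf/f$ is not under control, so
Proposition \ref{real} does not apply directly. Randomization removes this
difficulty when the spectrum of $f$ lies in an interval of length
$\eta:=c_0/(320\,T)$.

\begin{lem}\label{window}
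Let $\lambda\in[0,\Lambda]$, and let $f\in\Sigma_\Lambda$ be a sum of eigenfunctions
with eigenvalues in $[\lambda,\lambda+\eta]$. Put
$f_j:=(2\eta)^{-j}(L-\lambda)^jf$. Then
\[
\|f\|_2\le40\,e^T\sum_{j\ge0}\max_J|f_j|.
\]
\end{lem}

\begin{proof}
Assume that $\|f\|_2=1$, so that $\|f_j\|_2\le2^{-j}$. The function
$\sigma:=(\sum_jf_j^2)^{1/2}$ satisfies $\|\sigma\|_1\le2$. Let $\xi_0,\xi_1,\dots$
be independent standard Gaussian variables, and put
\[
u:=\sum_{j\ge0}\xi_jf_j,\qquad h:=(L-\lambda)u=2\eta\sum_{j\ge0}\xi_jf_{j+1}.
\]
These series converge almost surely in the finite-dimensional space
$\Sigma_\Lambda$. Define
\[
W:=\frac hu\,\mathbf 1_{\{|u|>e^{-T}\sigma\}},\qquad
g:=h\,\mathbf 1_{\{|u|\le e^{-T}\sigma\}}.
\]
Then $Lu=(\lambda+W)u+g$, and $W=g=0$ where $\sigma=0$.

Fix $x$ with $\sigma(x)>0$. The variable $u(x)$ has variance $\sigma(x)^2$, and
$h(x)$ has variance at most $4\eta^2\sigma(x)^2$. They are jointly Gaussian, so
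$h(x)=au(x)+h'$, where $|a|\le2\eta$, $h'$ is independent of $u(x)$, and
$\EE|h'|\le2\eta\sigma(x)$. The density of $|\xi_0|$ is at most one. Hence
\begin{align*}
\EE|W(x)|&\le2\eta+2\eta\,\EE\big[|\xi_0|^{-1};\,|\xi_0|>e^{-T}\big]
\le2\eta(T+2)\le6\eta T,\\
\EE|g(x)|&\le4\eta\sigma(x)\,\PP(|\xi_0|\le e^{-T})\le4\eta e^{-T}\sigma(x).
\end{align*}
By Fubini's theorem and Markov's inequality, with probability at least $7/10$,
\[
\|W\|_1\le60\eta T\le c_0,\qquad\|g\|_1\le80\eta e^{-T}\le\tfrac14e^{-T},\qquad
\max_J|u|\le10\sum_j\max_J|f_j|.
\]
Moreover, $\int uf\,d\mu$ is a centred Gaussian variable of variance at least one. So
$\|u\|_\infty\ge1/2$ with probability greater than $1/2$. Choose a sample for which
all four inequalities hold. Proposition \ref{real} gives
$\frac12\le10e^T\sum_j\max_J|f_j|+\frac14$, as required.
\end{proof}

\subsection{Separation of the spectrum}\label{s53}

It remains to split $f$ into pieces with short spectrum, and to estimate each piece
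on $J$ by the values of $f$ on $S_0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_1<\dots<\lambda_n$ be the distinct eigenvalues of $L$ in $[0,\Lambda]$.
Lemma \ref{net} and the inequalities $\gamma\le\theta<2$ give
\begin{equation}\label{nT}
n\log(\Lambda/r)\ls T\ls(\Lambda/r)^3.
\end{equation}
Put $\delta:=\eta/n$. Divide the eigenvalues into clusters by cutting at every gap
longer than $\delta$. To a cluster with smallest element $\lambda$ and largest
element $\lambda'$, associate the circle in $\mathbb C$ with diameter
$[\lambda-\delta/2,\lambda'+\delta/2]$. This diameter has length at most $\eta$. The
circle encloses no other cluster, and it lies in the set
\[
\Omega:=\big\{z\in\mathbb C:\ |z|\le\Lambda+1,\ |z-\lambda_i|\ge\delta/2
\text{ for all }i\big\}.
\]

Let $f\in\Sigma_\Lambda$, and let $f'$ be its spectral projection onto this cluster.
Below, $(z-L)^{-1}$ is the resolvent of the restriction of $L$ to the
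complexification of $\Sigma_\Lambda$. We have
\[
\Big(\frac{L-\lambda}{2\eta}\Big)^jf'
=\frac1{2\pi i}\oint\Big(\frac{z-\lambda}{2\eta}\Big)^j(z-L)^{-1}f\,dz,
\]
and $|z-\lambda|\le\eta$ on the circle. Applying Lemma \ref{window} to $f'$ and
summing over the clusters, we obtain
\begin{equation}\label{res}
\|f\|_2\le40\,ne^T\sup_{z\in\Omega}\max_J|(z-L)^{-1}f|.
\end{equation}

Let $s:=(\Lambda/r)^A$, where the constant $A\ge1$ is chosen below. By \eqref{nT}, we
may assume that $s\ge\Lambda+n+1$. Put
\[
s_i:=s+i,\qquad R(t):=\prod_{i=1}^n\frac{t-\lambda_i}{t+s_i}.
\]
Fix $z\in\Omega$. The rational function of $t$ on the left of the next formula is
regular at $t=z$ and vanishes at infinity. Hence
\begin{equation}\label{pf}
\frac{1-R(t)/R(z)}{z-t}=\sum_{i=1}^n\frac{a_i}{t+s_i},\qquad
a_i=-\frac{\operatorname{Res}_{t=-s_i}R}{R(z)(z+s_i)}.
\end{equation}
The residues have modulus at most $(2s)^n$, while $|R(z)|\ge(\delta/(4s))^n$ and
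$|z+s_i|\ge1$. So $|a_i|\le(8s^2/\delta)^n$. Since $R$ vanishes at every $\lambda_i$,
\eqref{pf} gives the exact identity
\[
(z-L)^{-1}f=\sum_{i=1}^na_i(L+s_i)^{-1}f.
\]

We insert this in \eqref{res} and apply Lemma \ref{loc} to the balls
$B(x,r/3)\subset S_0$, $x\in J$. By \eqref{hol},
$\|f\|_\infty\ls\Lambda^{1/2}\|f\|_2$. By \eqref{nT}, $n\log(8s^2/\delta)\ls AT$.
Therefore
\[
\|f\|_\infty\le e^{CAT}\Big(\max_{S_0}|f|+2\exp(-crs^\nu)\|f\|_\infty\Big),
\]
with $C$ and $c$ independent of $A$. Now $rs^\nu\ge(\Lambda/r)^{A\nu-1}$ and
$\Lambda/r\ge3$. By \eqref{nT}, we can fix $A$, independently of $\Lambda$ and $r$,
so that $crs^\nu\ge CAT+\log4$. The last term is then absorbed, and
\[
\|f\|_\infty\le e^{CT}\max_{S_0}|f|.
\]

Finally, let $\|f\|_\infty=1$, so that $\cE(f)\le\Lambda$. By the last inequality and
\eqref{hol}, $|f|\ge\frac12e^{-CT}$ on a subcell of $S_0$ of side length at least
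$e^{-C'T}$. Then \eqref{vol} gives $\|f\|_{L^2(S_0,\mu)}\ge e^{-C''T}$. The proof of
Theorem \ref{main} is complete.
\end{proof}

\section{Null controllability and further remarks}\label{s6}

We now apply Theorem \ref{main} to control, and describe which cases are covered.

\subsection{Null controllability}\label{s61}

We use the abstract form of the Lebeau--Robbiano method; see \cite{Mi} and also
\cite{TT}.

\begin{lem}\label{abs}
Let $H$ be a nonnegative self-adjoint operator in $L^2(\mu)$, $\omega$ a Borel set and
$\vartheta\in(0,1)$. Suppose that
$\|f\|_2\le C\exp(C\Lambda^\vartheta)\|\mathbf 1_\omega f\|_2$ for all $\Lambda>0$ and
all $f$ in the range of $\mathbf 1_{[0,\Lambda]}(H)$. Then there is a constant $C'$
with the following property. For all $t_0>0$ and $y_0\in L^2(\mu)$, there is
$v\in L^2((0,t_0);L^2(\mu))$ with
\[
\|v\|\le C'\exp\big(C't_0^{-\vartheta/(1-\vartheta)}\big)\|y_0\|_2
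\]
such that the solution of $\partial_ty+Hy=\mathbf 1_\omega v$, $y(0)=y_0$, satisfies
$y(t_0)=0$.
\end{lem}

\begin{thm}\label{control}
Assume {\bf(E)} and {\bf(M)}. Let $\omega\subset K$ be open and nonempty, and let
$\alpha>\theta$. Then the conclusion of Lemma \ref{abs} holds for $H=L^\alpha$ and
every $\vartheta\in(\theta/\alpha,1)$. In particular, if
\begin{equation}\label{cond}
\sum_{i=1}^8(\mu_i/\rho)^{Q-1}<1,
\end{equation}
then the heat equation $\partial_ty+Ly=\mathbf 1_\omega v$ is null controllable in
every positive time.
\end{thm}

\begin{proof}
The range of $\mathbf 1_{[0,\Lambda]}(L^\alpha)$ is $\Sigma_{\Lambda^{1/\alpha}}$. So
Theorem \ref{main} gives the hypothesis of Lemma \ref{abs}, with a constant that also
depends on $\omega$, $\alpha$ and $\vartheta$. By \eqref{gamma}, condition
\eqref{cond} is equivalent to $\theta<1$.
\end{proof}

\subsection{The range of the results}\label{s62}

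\begin{rem}
By \eqref{theta}, Theorem \ref{control} applies to every $\alpha\ge8/5$ and every
self-similar measure. In particular, it applies to the square of the standard
Laplacian. Condition \eqref{cond} defines a nonempty open set of weights. For example,
it holds if seven of the weights are at most $10^{-3}$. Indeed, $Q-1>0.63$ and
\[
\sum_i(\mu_i/\rho)^{0.63}\le(6/7)^{0.63}\big(1+7\cdot10^{-1.89}\big)<1.
\]
\end{rem}

\begin{rem}
For $\mu=m$ we have $\gamma=\log8/\log(8\rho)$. The numerical values $\rho\approx1.25$
\cite{BBS} and $Q\approx1.8$ \cite{Kw} give $\theta\approx1.13$. Thus Theorem
\ref{main} holds for the standard Laplacian, but it does not decide whether the
corresponding heat equation is null controllable. We do not claim that $\theta$ is
optimal. Sections \ref{s52} and \ref{s53} use the size of $T$ only through \eqref{nT}.
So that case would follow from Proposition \ref{real} with $\theta$ replaced by any
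exponent less than one.
\end{rem}

\section{Appendix}\label{s7}

Here we prove Lemma \ref{det}. We approximate $X$ by its traces on finite sets, as Cao
\cite{Cao} does in his construction of loop-erased paths on resistance spaces. These
traces are not planar, so the terms that planarity would exclude must be estimated.

We first recall Fomin's identity \cite{Fo}. Let $\pi^1,\dots,\pi^n$ be independent
trajectories of a finite Markov chain, started at distinct states $p_1,\dots,p_n$ and
stopped in an absorbing set $\{q_1,\dots,q_n\}$ that contains no $p_i$. Let $\LE$
denote chronological loop erasure. For a permutation $\sigma$, let $E_\sigma$ be the
event that $\pi^i$ ends at $q_{\sigma(i)}$ for every $i$, and that
$\pi^j\cap\LE(\pi^i)=\emptyset$ whenever $i<j$. Then
\begin{equation}\label{fomin}
\det\big(\PP(\pi^i\text{ ends at }q_j)\big)_{i,j}
=\sum_\sigma\sgn(\sigma)\,\PP(E_\sigma).
\end{equation}

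\begin{proof}[Proof of Lemma \ref{det}]
Let $X^1,\dots,X^n$ be independent copies of $X$, started at $p_1,\dots,p_n$ and
stopped on $Y$. Choose finite sets $Z_1\subset Z_2\subset\cdots$ that contain all
$p_i$ and $q_i$ and whose union $Z$ is dense in $K$. For fixed $k$, let $\pi^i$ list
the points of $Z_k$ visited by $X^i$, in order and without immediate repetitions.
These are trajectories of a finite Markov chain, and the left-hand side of
\eqref{fomin} equals $\det(h_j(p_i))$.

If every $X^i$ reaches $q_i$ before leaving $U_i$, then $E_{\rm id}$ occurs. It
therefore suffices to show that $\PP(E_\sigma)\to0$ as $k\to\infty$ for every odd
permutation $\sigma$.

\emph{Step 1. Almost surely, the longest step of $\pi^i$ tends to zero.} By Lemma
\ref{hit}, the process started at any point $x$ almost surely meets $Z$ before it
leaves a given ball centred at $x$. By the Markov property at rational times, $X^i$
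almost surely meets $Z$ in every open time interval on which it is not constant. A
step longer than $\varepsilon$ gives an open time interval in which $X^i$ avoids $Z_k$
and moves by more than $\varepsilon$. If this happened for infinitely many $k$, a
subsequence of these intervals would converge to an open interval on which $X^i$ avoids
$Z$ and is not constant.

\emph{Step 2. If $\sigma$ is odd, there are no pairwise disjoint curves in $K$ joining
$p_i$ to $q_{\sigma(i)}$ for all $i$.} The complement of the holes of $S_0$ and $S_1$
in the Riemann sphere is a closed annulus containing $K$. Disjoint curves between its
boundary circles match their endpoints in cyclic order. The identity matching is
realized by curves in the sets $U_i$. Every other realizable matching is therefore a
power of an $n$-cycle, and is even because $n$ is odd.

\emph{Step 3. Conclusion.} Fix $\delta,\varepsilon>0$. Let $B_i$ be the event that
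$X^i$ comes within distance $\delta$ of a point of $Y$ other than its endpoint. By
Lemma \ref{hit} and the strong Markov property, $\PP(B_i)\to0$ as $\delta\to0$.

Suppose that $E_\sigma$ occurs with $\sigma$ odd, that no $B_i$ occurs, and that all
steps have length at most $\varepsilon$. Join consecutive points of each $\LE(\pi^i)$
by curves as in (G1). By Step 2, two of the resulting curves meet. So, for some $i<j$,
the path $X^j$ comes within distance $2\varepsilon$ of the finite set $\LE(\pi^i)$, and
then ends in $Y':=Y\setminus\{q_{\sigma(i)}\}$ without hitting that set. Since $B_i$
fails, $\dist(\LE(\pi^i),Y')\ge\delta$.

Condition on $X^i$, and apply Lemma \ref{hit} at the first time when $X^j$ is within
distance $2\varepsilon$ of $\LE(\pi^i)$. The conditional probability of this behaviour
is at most $C(\varepsilon/\delta)^{\zeta/2}$. Together with Step 1, this gives
\[
\limsup_{k\to\infty}\PP(E_\sigma)\le\sum_{i=1}^n\PP(B_i)
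+Cn^2(\varepsilon/\delta)^{\zeta/2}.
\]
Letting first $\varepsilon\to0$ and then $\delta\to0$ proves Lemma \ref{det}.
\end{proof}

\end{document}
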